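# Strictly Proper Scoring Rules Can Be Arbitrage-Free on Their Own

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neyman and Roughgarden showed that forecasts can be elicited truthfully from $m$ experts without letting any coalition make a riskless profit. Their contract makes each expert's reward depend on everyone's reports, and such dependence has been regarded as necessary. We show that it is not. For any number of experts and outcomes, there is one bounded, strictly proper scoring rule that is arbitrage-free when each expert is simply paid their own score. It also excludes *expected* arbitrage for all beliefs outside a set of arbitrarily small measure. We then ask how strongly an arbitrage-free scoring rule can penalize a misreport of size $\epsilon$. With three or more outcomes, the penalty can be polynomial in $\epsilon$ and $1/m$. With two outcomes, $m\ge48$, and beliefs bounded away from $0$ and $1$, the best possible penalty is $\exp(-\Theta(m\log^2(1/\epsilon)))$.

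## 1. Introduction

Consider a principal who asks several experts for the probability of an event and pays each of them with a strictly proper scoring rule. No expert gains by lying alone, but a group may. Under the quadratic rule, two experts who believe 30% and 70% earn $0.84$ in total by being honest, and $1$ by both reporting 50%, whatever happens. Chun and Shachter [CS11] call such a riskless gain *arbitrage*.

Neyman and Roughgarden [NR22] proved that strictly proper, arbitrage-free contract functions exist. They add to each expert's quadratic score a term that depends on the other experts' reports and has range of order $m^2$. Their starting point, based on [CS11], is that paying everyone by one scoring rule cannot work.

That impossibility, however, was proved for continuous scoring rules, and strict properness does not require continuity. We show that the existence theorem of [NR22] holds in a much stronger form.

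- **One scoring rule suffices** (Theorem 4.1). All experts face the same rule, all rewards lie in $[0,1]$, and no reward depends on anyone else's report. A self-financed version follows. Moreover, if a coalition's beliefs lie in a fixed set of measure arbitrarily close to $1$, it cannot even find a deviation that all its members *expect* to be profitable.
- **With $n\ge3$ outcomes, incentives can be polynomial** (Theorem 4.4). A misreport of size $\epsilon$ can be made to cost $(\epsilon/mn)^{O(1)}$.
- **With two outcomes they cannot, and we find the optimal rate** (Theorem 5.1). It is $\exp(-\Theta(m\log^2(1/\epsilon)))$ for $m\ge48$. If different experts may face different rules, it becomes $\epsilon^{m+1+o(1)}$ (Theorem 5.2).

After rescaling to $[0,1]$, the contract of [NR22] penalizes a misreport by order $\epsilon^2/m^2$, which is more than our rules do. For two outcomes, our bounds show that such a loss is unavoidable. Dependence on other experts' reports is thus needed for strong incentives, although it is not needed for arbitrage-freeness.

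## 2. Related Work

French [Fre85] observed that concave scoring rules reward collusion. Chun and Shachter [CS11, Theorem 1] proved this for all two-outcome rules generated by a continuously differentiable, strictly convex function. They find the coalition's report by the intermediate value theorem, which is the step that fails for our rules. Neyman and Roughgarden [NR21] treat more outcomes, again under regularity assumptions. Schervish, Seidenfeld and Kadane [SSK09] prove related domination results for discontinuous rules when the dominating forecast may be randomized. Arbitrage, here as in [CS11, FPPW20, NR22], concerns deterministic reports.

Freeman et al. [FPPW20] gave a strictly proper, arbitrage-free contract for reports bounded away from $0$ and $1$. This restriction was removed in [NR22], which also introduced expected arbitrage and noted that its contracts admit it for $m\ge3$. Edwards [Edw24] proposes randomized mechanisms against expected arbitrage and leaves the deterministic case open. In all of these mechanisms, an expert's reward depends on other experts' reports.

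Our building blocks are classical: the threshold bets of Schervish's representation of scoring rules [Sch89], the spherical scoring rule, and the greedy construction of sets with distinct sums, in the manner of Mian and Chowla.

## 3. Preliminaries

There are $m\ge2$ experts and $n\ge2$ outcomes. Beliefs and reports lie in the simplex $\Delta_n$, whose vertices are $\delta_1,\dots,\delta_n$. Norms are Euclidean. We extend any function $G$ of the outcome to beliefs by $G(\mathbf b)=\sum_j b_jG(j)$.

**Scoring rules.** A *scoring rule* is a function $s:\Delta_n\times[n]\to\mathbb R$. An expert who believes $\mathbf p$ and reports $\mathbf q$ forgoes
$$\operatorname{loss}_s(\mathbf p,\mathbf q)=s(\mathbf p;\mathbf p)-s(\mathbf q;\mathbf p).$$
The rule is *proper* if the loss is always nonnegative, and *strictly proper* if it is positive whenever $\mathbf p\neq\mathbf q$.

For an outcome $a$ and $t\in(0,1)$, the *threshold bet* is
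$$\operatorname{bet}_{a,t}(\mathbf p;j)=\mathbb 1[p_a>t]\,\big(\mathbb 1[j=a]-t\big).$$
A move from $\mathbf p$ to $\mathbf q$ *crosses* the threshold if exactly one of $p_a,q_a$ exceeds $t$. The loss is then $|p_a-t|$, and otherwise it is $0$.

**Contract functions.** A *contract function* pays expert $i$ the amount $\Pi_i(\mathbf p_1,\dots,\mathbf p_m;j)$. It is strictly proper if each expert faces a strictly proper rule whatever the others report.

In a *deviation*, the members $i$ of a coalition $C\subseteq[m]$ change their reports from $\mathbf p_i$ to $\mathbf q_i$, while all other reports stay fixed. Its *gain* $G(j)$ is the change in the coalition's total reward under outcome $j$. Following [NR22], a deviation is

- an *arbitrage* if $G(j)\ge0$ for all $j$, strictly for some $j$;
- an *expected arbitrage* if $G(\mathbf p_i)\ge0$ for all $i\in C$, strictly for some $i$.

A contract is *arbitrage-free* if no deviation is an arbitrage. We call a scoring rule $s$ *$m$-arbitrage-free* if the contract $\Pi_i=s(\mathbf p_i;j)$ is arbitrage-free. Its gain is
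$$G_s(j)=\sum_{i\in C}\big(s(\mathbf q_i;j)-s(\mathbf p_i;j)\big).$$

## 4. A Class of Strictly Proper Arbitrage-Free Scoring Rules

Our main theorem is the following.

**Theorem 4.1.** *Let $m,n\ge2$ and $\kappa>0$. There are a strictly proper scoring rule $s$ with values in $[0,1]$ and a closed set $K\subseteq\Delta_n$ of uniform measure at least $1-\kappa$ such that:*

*(a) $s$ is $m$-arbitrage-free, with no restriction on beliefs or reports;*

*(b) no deviation with $\mathbf p_i\in K$ for all $i\in C$ is an expected arbitrage.*

The idea is to add up simple rules with rapidly decreasing weights. A coalition that changes its total payment from one of these rules takes on a risk that all the later rules together are too small to offset.

**Lemma 4.2.** *Let $f_1,f_2,\dots$ be scoring rules with $|f_k|\le U_k$, where $U_k\ge1$, and let $\gamma_k\in(0,1]$. Put*
$$w_1=\frac1{4U_1},\qquad w_{k+1}=\frac{w_k\gamma_k}{4mU_{k+1}},\qquad s=\frac12+\sum_kw_kf_k .$$
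*Then $s$ takes values in $[0,1]$. Given a deviation, suppose that $k$ is the first index with $G_{f_k}\not\equiv0$, and that $G_{f_k}(\mathbf b)\le-\gamma_k$ for some $\mathbf b\in\Delta_n$. Then $G_s(\mathbf b)<0$.*

*Proof.* Since $w_{l+1}\gamma_{l+1}\le w_l\gamma_l/8$, we have
$$\sum_{l>k}2mw_lU_l=\frac12\sum_{l\ge k}w_l\gamma_l<w_k\gamma_k .$$
Taking $k=1$ gives $\sum_lw_lU_l<\frac12$, which proves the first assertion. The second follows because $|G_{f_l}|\le2mU_l$. ∎

*Proof of Theorem 4.1.* Enumerate as $(a_k,t_k)$ all pairs consisting of an outcome and a rational in $(0,1)$. Apply Lemma 4.2 with
$$f_k=\operatorname{bet}_{a_k,t_k},\qquad U_k=1,\qquad \gamma_k=\min\Big\{t_k,\ 1-t_k,\ \frac{\kappa}{2^{k+1}n}\Big\}.$$
If $\mathbf p\ne\mathbf q$, then some $t_k$ lies strictly between $p_{a_k}$ and $q_{a_k}$. Hence $s$ is strictly proper. Let
$$K=\{\mathbf p:\ |p_{a_k}-t_k|\ge\gamma_k\text{ for all }k\}.$$
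A coordinate of a uniformly random point of $\Delta_n$ has density at most $n$. So the complement of $K$ has measure at most $\sum_k2n\gamma_k\le\kappa$.

Fix a deviation. Then $G_{f_k}(\mathbf b)=N_k(b_{a_k}-t_k)$, where
$$N_k=\#\{i\in C:q_{i,a_k}>t_k\}-\#\{i\in C:p_{i,a_k}>t_k\}.$$
If every $N_k$ is zero, then $G_s\equiv0$. Otherwise let $k$ be the first index with $N_k\ne0$.

If $N_k\ge1$, then $G_{f_k}\le-t_k$ under any outcome other than $a_k$. If $N_k\le-1$, then $G_{f_k}\le-(1-t_k)$ under outcome $a_k$. By Lemma 4.2, $G_s$ is negative under some outcome. This proves (a).

Now suppose that the members' beliefs lie in $K$. If $N_k\ge1$, some member $i$ has $p_{i,a_k}\le t_k$, and hence $p_{i,a_k}\le t_k-\gamma_k$. If $N_k\le-1$, some member $i$ has $p_{i,a_k}\ge t_k+\gamma_k$. In either case $G_{f_k}(\mathbf p_i)\le-\gamma_k$, so $G_s(\mathbf p_i)<0$. This proves (b). ∎

**Corollary 4.3.** *For all $m,n\ge2$ there is a strictly proper, arbitrage-free contract function that treats the experts symmetrically, has rewards in $[-1,1]$, and always pays a total of zero.*

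*Proof.* Use $s$ in the competitive rule of Kilgour and Gerchak [KG04], $\Pi_i=s(\mathbf p_i;j)-\frac1m\sum_ks(\mathbf p_k;j)$. This contract is strictly proper. As noted in [CS11], a coalition's gain is $(1-|C|/m)\,G_s$. ∎

The weights in Theorem 4.1 decay very quickly, because each threshold needs a weight of its own. With three or more outcomes, many bets can share one weight, provided that they are all fair under one common distribution.

**Theorem 4.4.** *There is an absolute constant $c>0$ with the following property. For all $m\ge2$ and $n\ge3$, some $m$-arbitrage-free scoring rule $s$ with values in $[0,1]$ satisfies*
$$\operatorname{loss}_s(\mathbf p,\mathbf q)\ge\frac{c\,\|\mathbf p-\mathbf q\|^{20}}{(mn)^9}\qquad\text{for all }\mathbf p,\mathbf q\in\Delta_n .$$

*Proof.* Let $M=16mn$ and $N_k=M^{2^k}$. Define the *center* $\pi_k=\frac12\delta_a+\frac1{2n}(1,\dots,1)$, where $a\in\{1,2,3\}$ and $a\equiv k\pmod 3$. Let $z_k(\mathbf p)$ maximize $z\cdot(\mathbf p-\pi_k)$ over $z\in\mathbb Z^n$ with $\|z\|\le N_k$, with ties broken in a fixed order. The rule
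$$f_k(\mathbf p;j)=z_k(\mathbf p)\cdot(\delta_j-\pi_k)$$
is proper by construction. It is a lattice version of the spherical rule, recentered at $\pi_k$.

Apply Lemma 4.2 with $U_k=2N_k$ and $\gamma_k=\frac1{2n}$. Then $w_{k+1}=w_k/(MN_{k+1})$, so
$$w_kN_k\ge M^{-(k+2^k-2)}\ge N_k^{-9/8}.\tag{1}$$

For any deviation, $G_{f_k}(j)=y_j-y\cdot\pi_k$ for some $y\in\mathbb Z^n$. If this is not identically zero, then $y$ is not constant. Every coordinate of $\pi_k$ is at least $\frac1{2n}$, so $G_{f_k}(j)\le-\frac1{2n}$ at any $j$ minimizing $y_j$. Thus $s$ is $m$-arbitrage-free.

It remains to bound the loss. Let $\epsilon=\|\mathbf p-\mathbf q\|>0$ and $R=\max\{M,\ 1568\sqrt n/\epsilon^2\}$. The least $k_0$ with $N_{k_0}\ge R$ has $N_{k_0}\le R^2$.

The three centers form an equilateral triangle whose altitude, and hence width, exceeds $0.6$. Every line is therefore at distance at least $0.3$ from some center, as one sees by projecting it onto the plane of the triangle. Choose $k\in\{k_0,k_0+1,k_0+2\}$ so that $\pi=\pi_k$ is at distance at least $0.3$ from the line through $\mathbf p$ and $\mathbf q$. Write $N=N_k$, so that $R\le N\le R^8$.

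Let $u,u'$ be the unit vectors along $\mathbf p-\pi$ and $\mathbf q-\pi$, and let $\varphi$ be the angle between them. Computing the area of the triangle $\mathbf p,\mathbf q,\pi$ in two ways gives $0.3\epsilon\le2\sin\varphi$. Hence
$$\alpha:=\|u-u'\|\ge\sin\varphi\ge\epsilon/7,\qquad\text{and so}\qquad \sqrt n/N\le\alpha^2/32 .$$

Rounding the coordinates of $Nu$ toward zero shows that $z_k(\mathbf p)\cdot u\ge N-\sqrt n$. Likewise $v=z_k(\mathbf q)/N$ satisfies $v\cdot u'\ge1-\sqrt n/N$. As $\|v\|\le1$, we get $\|v-u'\|^2\le2(1-v\cdot u')\le\alpha^2/16$. It follows that $1-v\cdot u\ge\frac12\|v-u\|^2\ge9\alpha^2/32$. Therefore
$$\operatorname{loss}_{f_k}(\mathbf p,\mathbf q)=\|\mathbf p-\pi\|\,\big(z_k(\mathbf p)-z_k(\mathbf q)\big)\cdot u\ \ge\ 0.3N\cdot\frac{\alpha^2}4\ \ge\ \frac{N\epsilon^2}{700}.$$
By (1), $\operatorname{loss}_s(\mathbf p,\mathbf q)\ge R^{-9}\epsilon^2/700$. Finally, $R\le1568\,mn/\epsilon^2$. ∎

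## 5. Optimal Incentives with Two Outcomes

Let $n=2$, and identify a belief with the probability $b\in[0,1]$ of the first outcome. The two outcomes are then $b=1$ and $b=0$. Fix $\theta\in(0,\frac14]$ and measure the strength of a rule by
$$\omega_s(\epsilon)=\inf\{\operatorname{loss}_s(p,q):\ p\in[\theta,1-\theta],\ |p-q|\ge\epsilon\}.$$
In the next two theorems, *rule* means a strictly proper scoring rule with values in $[0,1]$.

**Theorem 5.1.**

*(a) For every $m\ge2$, some $m$-arbitrage-free rule has $\omega_s(\epsilon)\ge\exp(-C_\theta\, m\log^2(1/\epsilon))$ for all $\epsilon\le\theta/m$. Here $C_\theta$ depends only on $\theta$.*

*(b) There is an absolute constant $c>0$ such that, for $\epsilon$ small enough in terms of $m$, every $m$-arbitrage-free rule has*
$$\omega_s(\epsilon)\le\exp\big(-c\,m\log^2(1/\epsilon)\big)\ \text{ if }m\ge48,\qquad \omega_s(\epsilon)\le\exp\Big(-\frac{c\log^2(1/\epsilon)}{\log\log(1/\epsilon)}\Big)\ \text{ if }m\ge2 .$$

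**Theorem 5.2.** *Consider contracts $\Pi_i=s_i(p_i;j)$, where $s_1,\dots,s_m$ are rules.*

*(a) Some such contract is arbitrage-free and has $\min_i\omega_{s_i}(\epsilon)\ge\epsilon^{m+1+o(1)}$ as $\epsilon\to0$.*

*(b) If $\theta\le16^{-m}/3$, every arbitrage-free contract of this form has $\min_i\omega_{s_i}(\epsilon)=O_m(\epsilon^{m+1})$.*

We prove the two impossibility statements here. One counting lemma and the two constructions are in the appendix.

For reports $p,q$, write $s(q;b)-s(p;b)=xb-y$. We call $(x,y)$ an *increment*, $x$ its *stake*, and $y/x$ its *price*. The stake equals $L(q)-L(p)$, where $L(p)=s(p;1)-s(p;0)$. If $p<q$, strict properness gives $xp<y<xq$. Hence
$$0<x\le2,\qquad p<y/x<q,\qquad \operatorname{loss}_s(p,q)\le(q-p)x.\tag{2}$$

A *scale* is an interval $[\sigma,2\sigma)$ with $\sigma$ an integer power of $2$. A set is *$\sigma$-separated* if its points are pairwise at distance at least $\sigma$.

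**Claim 5.3.** *The positive differences of a set of $N$ real numbers meet at least $\log_2N$ scales.*

*Proof.* Let $P(\sigma)$ be the largest size of a $\sigma$-separated subset. It equals $N$ for small $\sigma$ and $1$ for large $\sigma$. Keeping every second point shows that $P(\sigma)\le2P(2\sigma)$. If no difference lies in $[\sigma,2\sigma)$, then $P(\sigma)=P(2\sigma)$. ∎

*Proof of Theorem 5.2(b).* Let $J_i\subseteq[\theta,1-\theta]$ be the set of $p$ with $16^i\le\frac p{1-p}\le2\cdot16^i$. In each $J_i$, mark $N=\Omega_m(1/\epsilon)$ points at spacing $\epsilon$. For an increment $(x,y)$ of $s_i$ between marked points $p<q$ of $J_i$, put $A=x-y=s_i(q;1)-s_i(p;1)$. By (2), $A>0$ and $16^iA\le y\le2\cdot16^iA$.

Take such increments for two experts $i<i'$, with values $A,y$ and $A',y'$. If $A\le A'$, then $4^{i'}A'\ge4\cdot4^iA$. If $A>A'$, then $y>y'$, since otherwise moving $i$ up and $i'$ down would be an arbitrage. In that case $2\cdot16^iA>16^{i'}A'$, so $4^iA>2\cdot4^{i'}A'$. Either way, $4^iA$ and $4^{i'}A'$ lie in different scales.

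By Claim 5.3, the numbers $4^iA$ therefore meet at least $m\log_2N$ scales in total. They are all at most $4^m$, so some $A$ is $O_m(\epsilon^m)$. We may take this increment to be between consecutive marked points. Then $x=A+y=O_m(\epsilon^m)$, and (2) bounds the loss by $O_m(\epsilon^{m+1})$. ∎

*Proof of Theorem 5.1(b).* Let $(x,y)$ be a sum of at most $m$ increments. Both $xb-y$ and its negative are gains of deviations. So the values at $b=0$ and $b=1$ are both zero or have opposite signs. Thus $y$ lies between $0$ and $x$, and
$$|y-\beta x|\le|x|\qquad\text{for all }\beta\in[0,1].\tag{3}$$

We may assume that $\omega=\omega_s(\epsilon)>0$. Let $r=2^{-\Lambda}$, where $\Lambda$ is the integer with $\sqrt\epsilon\le r<2\sqrt\epsilon$. Split $[\frac14,\frac34]$ into $\frac1{2r}$ closed *windows* of length $r$, and mark the multiples of $r^2$. Let $D$ be the finite set of increments between marked points of a common window. We include both directions and zero, so $D=-D$. By (2), every positive stake in $D$ lies in $[\omega,2]$.

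Suppose that $(x,y),(x',y')\in D$ have positive stakes and come from distinct, non-adjacent windows. Their prices differ by at least $r$. Applying (3) to their difference with $\beta=y'/x'$ gives
$$|x-x'|\ge rx.\tag{4}$$

A *band* is an interval $[\rho,\rho/r)$ with $\rho$ an integer power of $r$. It consists of $\Lambda$ scales. The number $B$ of bands that meet $[\omega,2]$ satisfies
$$\log_2(2/\omega)\ge(B-2)\Lambda,\tag{5}$$
so it is enough to show that $B$ is large.

**Case 1: $m\ge48$.** Let $\operatorname{cov}(\sigma)$ be $r$ times the number of windows that have a stake in the scale $[\sigma,2\sigma)$. By Claim 5.3, each window is counted in at least $\Lambda$ scales. Hence $\sum_\sigma\operatorname{cov}(\sigma)\ge\Lambda/2$. The key fact is that a whole band contributes very little to this sum.

**Lemma 5.4.** *If $m\ge48$ and $r$ is small enough in terms of $m$, then the sum of $\operatorname{cov}(\sigma)$ over the scales of any band is $O(1/m)$.*

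It follows that $B=\Omega(m\Lambda)$, and (5) gives the first bound.

**Case 2: any $m\ge2$.** For a window $W$ and a band $[\rho,\rho/r)$, choose a largest $\rho$-separated set of stakes of $W$ in that band. Call its size $h_{W,\rho}$. Let $P_W$ be the function from the proof of Claim 5.3, applied to the values of $L$ at the marked points of $W$.

In a $\rho$-separated set of these values, any $h_{W,\rho}+2$ consecutive ones span at least $\rho/r$. Thus $P_W(\rho)\le(h_{W,\rho}+1)P_W(\rho/r)$. Multiplying over the bands gives
$$\sum_\rho\log_2(1+h_{W,\rho})\ge\Lambda.\tag{6}$$

Now fix a band and a scale $[\sigma,2\sigma)$ in it. Among windows of one parity, the chosen stakes in this scale are $r\sigma$-separated, by (4) and because $\rho\ge r\sigma$. So there are at most $1/r$ of them. Hence $\sum_Wh_{W,\rho}\le2\Lambda/r$, and the average of $h_{W,\rho}$ over windows is at most $4\Lambda$.

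Averaging (6) over windows and using concavity gives $B\log_2(1+4\Lambda)\ge\Lambda$. Now (5) gives the second bound. ∎

## 6. Future Directions

Two quantitative gaps remain. For $m<48$, the bounds of Theorem 5.1 differ by a factor of $\log\log(1/\epsilon)$ in the exponent. Also, we have not optimized the exponent $20$ in Theorem 4.4.

**Question 6.1.** What is the best exponent of $\epsilon$ for an $m$-arbitrage-free scoring rule with $n\ge3$ outcomes?

Theorem 4.1(b) does not settle the question of [NR22] on expected arbitrage, because the exceptional set has small but positive measure.

**Question 6.2.** For which $m$ and $n$ can a deterministic contract function dispense with the exceptional set?

## A. Details Omitted from Section 5

### Proof of Lemma 5.4

Let $k=\lfloor m/8\rfloor\ge6$ and $E=D+D$. The set $E$ is symmetric and contains $D$.

Given $w>0$, let $v=(x_v,y_v)\in E$ have the largest stake in $(0,w]$, and let $\beta(w)=y_v/x_v\in[0,1]$. If there is no such $v$, let $\beta(w)=0$. Write $\operatorname{dev}(x,y)=y-\beta(w)x$, and put
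$$\eta(w)=\max\{|\operatorname{dev}(u)|:\ u\in E,\ |x_u|\le w\}.$$
By (3), $\eta(w)\le w$, and $\eta(w)=0$ when $v$ does not exist. When $v$ exists, every $u$ in this maximum has $|x_u|\le x_v$.

**Claim A.1.** *If $\eta=\eta(w)>0$, then an interval of length $w$ contains at most $3w/(k\eta)$ stakes of $D$ that are $\eta$-separated. In particular, $\eta(w)\le3w/k$.*

*Proof.* Choose $u\in E$ with $|x_u|\le w$ and $\operatorname{dev}(u)=\eta$. Suppose that $z_1,\dots,z_q\in D$ have $\eta$-separated stakes in an interval of length $w$. For $0\le h<k$, put
$$z_{a,h}=z_a+2hu-\lfloor2hx_u/x_v\rfloor\,v.$$
The stakes of these $qk$ vectors lie in an interval of length $2w$. We show that they are $\eta$-separated.

For equal $h$, this is the hypothesis. For $h\ne h'$, the two floors differ by at most $2|h-h'|$. So $z_{a,h}-z_{a',h'}$ is a sum of at most $2+8|h-h'|\le m$ increments. Since $|\operatorname{dev}(z_a-z_{a'})|\le\eta$ and $\operatorname{dev}(v)=0$, this difference has $|\operatorname{dev}|\ge2\eta-\eta$. By (3), its stake has absolute value at least $\eta$.

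Therefore $qk\le2w/\eta+1\le3w/\eta$. Taking $q=1$ gives the last assertion. ∎

**Claim A.2.** *If some $v'\in D$ has stake $x'\in[w/k,w]$, then $\eta(w)\le2x'/k$.*

*Proof.* Let $h=\lfloor x_v/x'\rfloor$, so $1\le h\le k$. The vector $v-hv'$ has stake in $[0,x')$, so (3) gives $h|\operatorname{dev}(v')|\le x'$.

Let $u\in E$ have stake in $[0,w]$. Dividing with remainder twice gives integers $0\le g\le k$ and $0\le g'\le h$ such that $ku-gv-g'v'$ has stake in $[0,x')$. This vector is a sum of at most $5k\le m$ increments. By (3),
$$k|\operatorname{dev}(u)|\le x'+g'|\operatorname{dev}(v')|\le2x'.\qquad ∎$$

Now fix a band $[\rho,\rho/r)$. For $w\ge\rho$, let $M(w)$ be the least number such that the stakes of $D$ in any closed interval of length $w$ can be covered by $M(w)$ closed intervals of length $\rho$. Put $d(w)=\rho M(w)/w$.

Subdividing intervals shows that $d(w)\le2d(w')$ for $w\ge w'\ge\rho$. In particular, $d(w)\le2$. A greedy covering by intervals of length $\eta(w)$, together with Claim A.1, gives
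$$d(w)\le\frac3k\,d(\eta(w))\qquad\text{whenever }\eta(w)\ge\rho.\tag{7}$$

We have two bounds for each scale $[\sigma,2\sigma)$ of the band. First, let $w\ge2\sigma$. Every increment of $D$ with stake in this scale has price within $\eta(w)/\sigma$ of $\beta(w)$. Its price also lies in the interior of its window. Hence
$$\operatorname{cov}(\sigma)\le2\eta(w)/\sigma+2r.\tag{8}$$

Second, take one stake in this scale from each window that has one, and keep those from windows of the more frequent parity. By (4), this gives at least $\operatorname{cov}(\sigma)/(2r)$ stakes that are $r\sigma$-separated. Since $r\sigma\le\rho$, an interval of length $\rho$ contains at most $2\rho/(r\sigma)$ of them. Hence
$$\operatorname{cov}(\sigma)\le8\,d(2\sigma).\tag{9}$$

Set $w_0=\rho/r$ and $w_{j+1}=\eta(w_j)\le w_j/2$. Let $J$ be the first index with $w_{J+1}<\rho$. Put a scale of the band in *class $j$* if $w_{j+1}<2\sigma\le w_j$. The classes $0,\dots,J$ partition the band. Write $e(\sigma)=\max\{\operatorname{cov}(\sigma)-2r,\,0\}$.

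Consider a class $j$ on which $\operatorname{cov}$ is not identically zero. Let $\sigma_0$ be its smallest scale with $\operatorname{cov}(\sigma_0)>0$, and let $\sigma=2^h\sigma_0$ with $h\ge0$ be in the class.

- If $2^{h+1}\le k$, then Claim A.2 gives $\eta(2\sigma)\le4\sigma_0/k$. By (8), $e(\sigma)\le8\cdot2^{-h}/k$.
- If $2^{h+1}>k$, use (8) with $w=w_j$. Since $w_{j+1}<2\sigma_0$, we get $e(\sigma)\le4\cdot2^{-h}$.

Summing two geometric series, we obtain
$$\sum_{\sigma\text{ in class }j}\sqrt{e(\sigma)}=O(k^{-1/2}).\tag{10}$$

In particular, $e(\sigma)=O(1/k)$ in every class. For $j\le J-2$, (9) and (7) also give
$$e(\sigma)\le16\,d(w_{j+1})\le32\,(3/k)^{J-j-1}.$$
As $k\ge6$, it follows that $e(\sigma)=O(2^{-(J-j)}/k)$ throughout class $j$, for every $j\le J$.

Combining this with (10), the sum of $e(\sigma)$ over class $j$ is $O(2^{-(J-j)/2}/k)$. The sum of $\operatorname{cov}(\sigma)$ over the band is therefore at most $O(1/k)+2r\Lambda$. This is $O(1/m)$ when $r$ is small enough. ∎

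### Proof of Theorem 5.1(a)

Let $t'_1,t'_2,\dots$ be the dyadic rationals in the order $\frac12,\frac14,\frac34,\frac18,\dots$. Note that $\min\{t'_\ell,1-t'_\ell\}\ge\frac1{2\ell}\ge2^{-\ell}$. Implied constants in this proof depend only on $\theta$.

**The construction.** Let $\tau=\theta/4$, $H=\lceil2m/\tau\rceil$ and $I=[\frac1{1-3\tau},\frac1\tau]$. The map $\xi\mapsto\tau+1/\xi$ sends $I$ onto $[\frac\theta2,1-\frac\theta2]$.

The rule is built in levels $\ell=1,2,\dots$. Let $X_\ell$ be the set of multiples of $2^{-\ell}$ in $I$, so $|X_\ell|\le2^\ell/\tau$. Partition $X_\ell$ into $O(m)$ *groups* of diameter at most $\tau/H$.

Choose positive integers $c_x$, for $x\in X_\ell$, such that
$$\sum_xN_xc_x\ne0\quad\text{for every nonzero integer vector }(N_x)\text{ with }\sum_x|N_x|\le H.\tag{11}$$
This can be done greedily. Each new value must avoid the signed sums of at most $H$ earlier values, divided by an integer between $1$ and $H$. So we can take $c_x\le c^*_\ell:=H(2|X_\ell|+1)^H+1$, and $\log c_\ell^*=O(m\ell)$.

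Level $\ell$ has the following components, in this order. They involve thresholds $t_x$ that we fix in a moment.

1. For each group $Y$, the rule $f_Y(p;b)=\sum_{x\in Y}\mathbb 1[p>t_x]\,(x(b-\tau)-1)$, with bound $U=2^\ell/\tau^2$.
2. The *checksum* $f_*(p;b)=\sum_{x\in X_\ell}\mathbb 1[p>t_x]\,c_x(b-\tau)$, with bound $U=2^\ell c_\ell^*/\tau$.
3. The threshold bet at $t'_\ell$, with bound $U=1$.

Apply Lemma 4.2 to all components, level by level, with $\gamma=\tau2^{-\ell}$ throughout level $\ell$. The weights do not depend on the $t_x$. Call the weights of the first two kinds of component $w_Y$ and $w_*$. For $x\in Y$, set
$$\xi_x=x+c_xw_*/w_Y,\qquad t_x=\tau+1/\xi_x.$$
Since $w_*/w_Y\le\tau/(2^\ell c_\ell^*)$, we have $x<\xi_x<x+2^{-\ell}$.

The two weighted terms that involve $t_x$ add up to $w_Y\xi_x\,\mathbb 1[p>t_x]\,(b-t_x)$. So $s-\frac12$ is a positive combination of threshold bets with dense thresholds, and $s$ is strictly proper.

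**Arbitrage-freeness.** Fix a deviation, and let $N(t)=\#\{i\in C:q_i>t\}-\#\{i\in C:p_i>t\}$. Sorting the $p_i$ and the $q_i$ does not change any gain. After sorting, exactly $|N(t)|$ members cross $t$. If $N$ vanishes at every threshold, the gain is zero. Otherwise, let $\ell$ be the first level that has a threshold with $N\ne0$.

We claim that each member crosses at most $2/\tau$ of the thresholds $t_x$ of level $\ell$. For $\ell=1$ there are no more than that. For $\ell\ge2$, a member who crosses five of them crosses those indexed by some $x$ and $x+4\cdot2^{-\ell}$. One of $x+2^{-\ell}$ and $x+2\cdot2^{-\ell}$ belongs to $X_{\ell-1}$. Its level-$(\ell-1)$ threshold lies between those two, so it is crossed as well. This contradicts the choice of $\ell$.

Hence $\sum_{x\in X_\ell}|N(t_x)|\le H$. By (11), the checksum or the bet at $t'_\ell$ has nonzero gain. So the first component with nonzero gain belongs to level $\ell$. By Lemma 4.2, it suffices to show that its gain is at most $-\tau2^{-\ell}$ at $b=0$ or at $b=1$.

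For the checksum and the bet, the gain is a nonzero integer multiple of $b-\tau$ or of $b-t'_\ell$, so this holds. For a group $Y$, the gain is $Z(b-\tau)-\nu$, where
$$\nu=\sum_{x\in Y}N(t_x),\qquad Z=\sum_{x\in Y}N(t_x)\,x.$$
Fix any $x^*\in Y$. Since $Y$ has diameter at most $\tau/H$, we have $|Z-\nu x^*|\le\tau$.

- If $\nu=0$, then $Z$ is a nonzero multiple of $2^{-\ell}$, which suffices.
- If $\nu\ge1$, then $Z>0$, and the gain at $b=0$ is at most $-1$.
- If $\nu\le-1$, then the gain at $b=1$ is at most $\nu\,(x^*(1-\tau)-1)+\tau\le-2\tau+\tau=-\tau$.

Thus $s$ is $m$-arbitrage-free.

**Incentives.** Level $\ell$ lowers the logarithm of the weight by $O(m(\ell+\log m))$. So every weight of level $\ell$ is at least $\exp(-O(m\ell(\ell+\log m)))$.

Let $p\in[\theta,1-\theta]$ and $|p-q|\ge\epsilon$, where $\epsilon\le\theta/m$. Take $\ell=\lceil\log_2(8/\epsilon)\rceil$, so that $\log m\le\ell$. The points at distance between $\epsilon/2$ and $\epsilon$ from $p$, in the direction of $q$, correspond to a subinterval of $I$ of length at least $\epsilon/2$. Its interior contains some $\xi_x$ of level $\ell$. Therefore
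$$\operatorname{loss}_s(p,q)\ge w_Y\,\epsilon/2\ge\exp\big(-O(m\log^2(1/\epsilon))\big).\qquad ∎$$

### Proof of Theorem 5.2(a)

Let $r_\ell=2^{-\ell(\ell+1)/2}$. For $\ell\ge1$, let $T_\ell$ consist of $t'_\ell$ and the multiples of $r_\ell$ in $[\frac\theta2,1-\frac\theta2]$. Every $t\in T_\ell$ has $\min\{t,1-t\}\ge\frac\theta{2\ell}$.

Order the pairs $(\ell,i)$, with $i\in[m]$, lexicographically. Define weights
$$a_{\ell,i}=\frac{\theta}{64\,\ell\,2^\ell}\,a^-_{\ell,i},$$
where $a^-_{\ell,i}$ is the weight of the preceding pair, or $1$ for the first pair. Let
$$s_i(p;b)=\frac12+\sum_{\ell\ge1}a_{\ell,i}\sum_{t\in T_\ell}\mathbb 1[p>t]\,(b-t).$$

Suppose that a move by expert $i$ crosses no threshold of a level below $\ell$. Then it crosses at most $r_{\ell-1}/r_{\ell'}$ thresholds of each level $\ell'\ge\ell$. So the total weight of the bets it crosses is at most
$$\sum_{\ell'\ge\ell}a_{\ell',i}\,\frac{r_{\ell-1}}{r_{\ell'}}\ \le\ 2^{\ell+1}a_{\ell,i}\ =\ \frac\theta{32\ell}\,a^-_{\ell,i}.\tag{12}$$
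Taking $\ell=1$ shows that $s_i$ has values in $[0,1]$. The thresholds are dense, so $s_i$ is strictly proper.

Consider a deviation in which some report changes. Assign to each member $i$ who moves the pair $(\ell_i,i)$, where $\ell_i$ is the first level at which that member crosses a threshold. Let $(\ell,i)$ be the earliest of these pairs.

Expert $i$ crosses all their thresholds in the same direction. So under one of the outcomes, expert $i$ loses at least $\frac\theta{2\ell}a_{\ell,i}$. The other members have distinct later pairs. By (12), their rewards change by at most $\frac\theta{32\ell}\cdot2a_{\ell,i}$ in total. The coalition therefore loses under that outcome, and the contract is arbitrage-free.

Finally, let $\epsilon\le\theta/2$, and take the least $\ell$ with $r_\ell\le\epsilon/4$. Then $\ell=O(\sqrt{\log(1/\epsilon)})$ and $r_\ell=\epsilon^{1+o(1)}$. A misreport of size at least $\epsilon$ from $p\in[\theta,1-\theta]$ crosses a point of $T_\ell$ at distance at least $\epsilon/2$ from $p$. Its loss is at least
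$$\frac\epsilon2\,a_{\ell,m}=\frac\epsilon2\,r_\ell^{\,m}\Big(\frac{(\theta/64)^\ell}{\ell!}\Big)^m=\epsilon^{m+1+o(1)}.\qquad ∎$$
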